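\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newcommand{\PP}{\mathsf P}
\newcommand{\EE}{\mathsf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Kol}{\mathrm K}

\title{Filtering volatility from prices observed\\ at arbitrary stopping times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the filtering of an unobserved volatility process from prices recorded at random times $\tau_1<\tau_2<\cdots$. Cvitani\'c, Liptser and Rozovskii derived a recursive filter for this problem under three assumptions on the price and the times. We remove all three. For arbitrary stopping times we show that, between observations, the unnormalized filter is the unique solution of a closed linear Kolmogorov equation. The equation has a Dirichlet condition on a Borel set and a measure as its potential, and its solution is given by a Feynman--Kac formula.

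The proof rests on a classification of stopping times. Every positive stopping time of a strong Markov process yields the same joint law of time and state as a rule that stops on entering a space-time barrier or when a clock driven by an additive functional rings. This rule is essentially unique. An exact reduction of this kind was known for times that have an intensity.
\end{abstract}

\section{Introduction}

The volatility of a traded asset has to be inferred from its price. At the tick level, prices arrive at irregular times, and these times are themselves informative about volatility. Frey and Runggaldier \cite{FR} treated this inference as a nonlinear filtering problem for the model
\begin{equation}\label{price}
dS_t=m(\theta_t)S_t\,dt+v(\theta_t)S_t\,dB_t ,
\end{equation}
where $\theta$ is a hidden Markov process and $S$ is seen at the jump times $\tau_k$ of a Cox process.

The starting point of the present paper is Theorem~3.1 of Cvitani\'c, Liptser and Rozovskii \cite{CLR}. It expresses the filter through a recursive system of deterministic equations and admits more general observation times. It relies on three assumptions.
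\begin{itemize}
\item[A.0] At a predictable time of the observation filtration, an observation is either certain or impossible.
\item[A.1] $B$ is independent of $\theta$ and of the observation times.
\item[A.2] The law of $\tau_{k+1}$, given the path of $\theta$ and the first $k$ observations, is dominated by a measure that depends only on those observations.
\end{itemize}
Assumption A.0 excludes quotes that may or may not appear on a scheduled date. Assumption A.1 excludes the leverage effect, as well as quotes triggered by a move of the price. Assumption A.2 excludes quotes triggered by the passage of a diffusive volatility through a level.

General filtering equations for point process observations are classical; see \cite[Chapter~4]{LS} and \cite{AHN}, and see \cite{KO} for uniqueness by way of martingale problems. Later work treats first passage times of diffusions \cite{Cetin} and jumps at times that are predictable in the observation filtration \cite{BCC,ST}. It is not hard to write an equation for the filter without A.0--A.2, and \cite{CLR} already describes A.0 as a convenience. But such an equation contains the conditional law of the next observation as a source term. It does not express the outflow of mass in terms of the filter itself, as the Zakai equation for a Cox process with rate $n$ does through its term $-nq$. The main question is whether a closed linear equation of that kind exists, and determines the filter, for every observation scheme.

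We prove that it does. Whatever the stopping times $\tau_k$, the unnormalized filter $q$ is, between observations, the only solution of
\[
\partial_tq=\cA^*q-uV\quad\text{off }D,\qquad q=0\quad\text{on }D .
\]
Here $\cA$ is the generator of the state, $D$ is a Borel set in space-time, $V$ is a measure, and $u$ is the density of $q$ with respect to the predicted law of the state. Moreover, every observation scheme has the same filter as a scheme that waits until the state enters $D$ or an additive clock rings. Between observations the new scheme has no memory.

The closest earlier result is due to Sokolov \cite{Sok}. He shows that a randomized stopping time of a Markov process \emph{that has an intensity} can be replaced by one whose intensity is a function of time and state, without changing the joint law of the stopping time and the stopped state. He also proves uniqueness for the corresponding forward equation. For other stopping times he obtains an approximation. Theorem~\ref{class} gives an exact and unique replacement for all of them, and Example~\ref{local} shows that intensities do not suffice even when barriers are added. Both results are in the spirit of the mimicking theorems of \cite{Gy,BS}. Rost \cite{Rost} characterized the laws that can be reached by stopping, without requiring the rule to be memoryless. Rules made of a set and a rate are used in optimal stopping, for example in \cite{CKS}, and elliptic problems with measures as potentials were studied in \cite{DMM}.

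Our method is to reverse time. The density $u$, evaluated along the path, then becomes a submartingale, and the clock is read off from its multiplicative decomposition. That decomposition goes back to It\^o and Watanabe \cite{IW}. Its extension to processes that may vanish, including the device of adding $\varepsilon$, is due to Az\'ema \cite{Az78} and Meyer \cite{Mey}. Predictable projection in reversed time was developed for Markov processes by Az\'ema \cite{Az73}; see also \cite{Fitz}.

Section~\ref{model} sets up the model and Section~\ref{main} contains the results. The proofs are in Section~\ref{proofs}, and Section~\ref{examples} works out three examples.

\section{Mathematical model}\label{model}

\subsection{Risky asset and volatility}

Let $(\Omega,\cF,(\cF_t),\PP)$ satisfy the usual conditions. Put $X=\log S$ and $Z=(\theta,X)$. The model we have in mind is \eqref{price}, with $m$ and $v$ bounded and Borel, and with $\theta$ a jump-diffusion with Lipschitz coefficients as in \cite{CLR}. The driving noises have increments after time $t$ that are independent of $\cF_t$, and they may be correlated with each other.

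We use only the strong Markov property of this model. Thus $Z$ may be any adapted c\`adl\`ag process in a Polish space $E$ with the following structure. There is a family of laws $\PP_{s,z}$ on c\`adl\`ag paths, Borel in $(s,z)$, with $\PP_{s,z}(Z_s=z)=1$. For every stopping time $\sigma$, the law of $(Z_t)_{t\ge\sigma}$ given $\cF_\sigma$ is $\PP_{\sigma,Z_\sigma}$ on $\{\sigma<\infty\}$. The same holds under each $\PP_{s,z}$ for the right-continuous canonical filtration. We write $P_{s,t}(z,dz')$ for the transition kernel.

A bounded Borel function $f$ is in the domain of the generator $\cA$ if $f(Z_t)-\int_0^t\cA f(Z_r)\,dr$ is a right-continuous martingale and $\EE\int_0^t|\cA f(Z_r)|\,dr<\infty$ for all $t$. The operator $\cA$ may depend on time. On functions of $\theta$ alone it is the generator of $\theta$.

\subsection{Observation times}

An \emph{observation scheme} consists of stopping times $0=\tau_0\le\tau_1\le\cdots$ and marks $Y_k$, $k\ge1$. The times increase strictly while they are finite and tend to infinity. The mark $Y_k$ is $\cF_{\tau_k}$-measurable with values in a Polish space. In the basic case $Y_k=X_{\tau_k}$, but rounded or noisy prices are allowed. Nothing else is assumed.

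Let $\cG(k)=\sigma((\tau_i,Y_i):1\le i\le k)$, and let $\cG_t$ be generated by the observations made up to time $t$. The filter $\pi_t$ is the law of $Z_t$ given $\cG_t$, and $\pi_{\tau_k}$ is the law of $Z_{\tau_k}$ given $\cG(k)$. The volatility filter is the first marginal of $\pi_t$.

\subsection{The Kolmogorov problem}

Fix a starting time $s$ and a starting law $\eta$. Put $\PP_{s,\eta}=\int\eta(dz)\PP_{s,z}$ and $\mu_t=\eta P_{s,t}$. A Borel subset of $(s,\infty)\times E$ is \emph{polar} if $\PP_{s,\eta}$-a.s.\ the path $(t,Z_t)$ never meets it.

A \emph{killed flow} from $(s,\eta)$ is a pair $(q,\Gamma)$, where the $q_t$, $t\ge s$, are nonnegative measures on $E$ and $\Gamma$ is a nonnegative measure on $(s,\infty)\times E$, such that
\begin{equation}\label{mild}
q_t+\int_{(s,t]\times E}\Gamma(dr,dz)\,P_{r,t}(z,\cdot)=\mu_t,\qquad t\ge s .
\end{equation}
This is the mild form of $\partial_tq=\cA^*q-\Gamma$, $q_s=\eta$.

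Since $q_t\le\mu_t$, there are Borel densities $u_t=dq_t/d\mu_t$ with values in $[0,1]$. We will need their values on sets of measure zero, so we select a precise version:
\begin{equation}\label{precise}
u(t,z)=\limsup_{n\to\infty}\,P_{t,t^{(n)}}u_{t^{(n)}}(z),\qquad t^{(n)}=s+2^{-n}\lceil2^n(t-s)\rceil .
\end{equation}
By Lemma~\ref{reverse} below, $u(t,\cdot)$ is a version of $u_t$, and $q$ determines $u$ outside a polar set.

Let $D\subset(s,\infty)\times E$ be Borel, and let $V$ be a $\sigma$-finite measure on its complement $D^c$ that does not charge polar sets. A killed flow \emph{solves the problem} $\Kol(D,V)$ if
\begin{equation}\label{kol}
u=0\ \text{ on $D$ outside a polar set},\qquad \Gamma=uV\ \text{ on }D^c .
\end{equation}
These conditions are linear and homogeneous in $(q,\Gamma)$. If $V=c(t,z)\mu_t(dz)\,dt$, then $uV=c\,q_t\,dt$ and the equation off $D$ is the usual $\partial_tq=\cA^*q-cq$.

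\subsection{Barriers and clocks}

Work under $\PP_{s,\eta}$, and let $\cZ_{r,t}$ be generated by $(Z_w)_{r\le w\le t}$ and the null sets. A \emph{clock} is a random measure $\Lambda(dt)=\lambda(t,Z_t)\kappa(dt)$ on $(s,\infty)$. Here $\lambda\ge0$ is a finite Borel function, and $\kappa$ is a random measure of finite expected mass such that
\begin{equation}\label{additive}
\kappa(r,t]\ \text{ is $\cZ_{r,t}$-measurable},\qquad \kappa\{t\}=j(t,Z_t)\ \text{ for all $t$, a.s.},
\end{equation}
for some Borel function $j$. The \emph{mean measure} of $\Lambda$ is $g\mapsto\EE_{s,\eta}\int g(t,Z_t)\Lambda(dt)$.

A \emph{rule} is a pair $(D,\Lambda)$ consisting of a Borel set $D\subset(s,\infty)\times E$, called the barrier, and a clock. With $\Lambda^c$ the diffuse part of $\Lambda$, put
\begin{equation}\label{M}
M_{r,t}=\one\{(w,Z_w)\notin D\text{ for }r<w\le t\}\;e^{-\Lambda^c(r,t]}\prod_{r<w\le t}\frac1{1+\Lambda\{w\}} .
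\end{equation}
The variable $M_{r,t}$ is $\cZ_{r,t}$-measurable, and $M_{r,t}=M_{r,w}M_{w,t}$ for $r\le w\le t$. In this sense a rule has no memory.

We call $M_t=M_{s,t}$ the \emph{survival process}. The \emph{time of the rule} is $\tau^*=\inf\{t>s:M_t\le\xi\}$, where $\xi$ is uniform on $(0,1)$ and independent of $Z$. The rule \emph{generates} $q$ if
\begin{equation}\label{FK}
q_t(f)=\EE_{s,\eta}[f(Z_t)M_t]\qquad\text{for all $t\ge s$ and bounded Borel $f$.}
\end{equation}

\section{Main results and introductory examples}\label{main}

\subsection{Main result}

On $\{\tau_k<\infty\}$ define the \emph{structure kernel}, for finite $t$, by
\[
\Psi_k(z;dt,dz',dy)=\PP\bigl(\tau_{k+1}\in dt,\ Z_{\tau_{k+1}}\in dz',\ Y_{k+1}\in dy\bigm|\cG(k),\ Z_{\tau_k}=z\bigr).
\]
It takes the place of the structure functions of \cite{CLR} and exists for every scheme. Put $\widehat\Gamma_k=\int\pi_{\tau_k}(dz)\Psi_k(z;\cdot)$, and let $\Gamma_k(dt,dz)$ be its marginal in time and state. We write $\Gamma_k(dt,f)$ and $\widehat\Gamma_k(dt,f,dy)$ when the state variable is integrated against $f$. Finally, let
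\begin{equation}\label{qk}
q^k_t=\pi_{\tau_k}P_{\tau_k,t}-\int_{(\tau_k,t]\times E}\Gamma_k(dr,dz)P_{r,t}(z,\cdot),\qquad t\ge\tau_k .
\end{equation}

\begin{theorem}\label{filter}
For every observation scheme and every $k\ge0$, the following statements hold a.s.\ on $\{\tau_k<\infty\}$.
\begin{enumerate}
\item[(1)] If $\tau_{k+1}<\infty$, then for bounded Borel $f$
\begin{equation}\label{bayes}
\pi_{\tau_{k+1}}(f)=\frac{\widehat\Gamma_k(dt,f,dy)}{\widehat\Gamma_k(dt,1,dy)}\bigg|_{t=\tau_{k+1},\,y=Y_{k+1}},
\end{equation}
where the quotient is a Radon--Nikodym derivative.
\item[(2)] For $\tau_k\le t<\tau_{k+1}$ we have $\pi_t=q^k_t/q^k_t(1)$. On $(\tau_k,\tau_{k+1})$, for $f$ in the domain of $\cA$,
\begin{equation}\label{between}
d\pi_t(f)=\pi_t(\cA f)\,dt-\frac{\Gamma_k(dt,f)-\pi_{t-}(f)\Gamma_k(dt,1)}{q_t^k(1)} .
\end{equation}
\item[(3)] There are a set $D_k$ and a measure $V_k$, determined by the first $k$ observations, such that $(q^k,\Gamma_k)$ is the unique solution of $\Kol(D_k,V_k)$ from $(\tau_k,\pi_{\tau_k})$.
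\item[(4)] There is a clock $\Lambda_k$ with mean measure $V_k$ such that the rule $(D_k,\Lambda_k)$ generates $q^k$. With $M^k$ its survival process,
\begin{equation}\label{KS}
\pi_t(f)=\frac{\EE_{\tau_k,\pi_{\tau_k}}[f(Z_t)M^k_t]}{\EE_{\tau_k,\pi_{\tau_k}}[M^k_t]},\qquad\tau_k\le t<\tau_{k+1}.
\end{equation}
Every rule that generates $q^k$ has the same survival process, up to modification.
\end{enumerate}
\end{theorem}

Parts (1) and (2) are elementary. The substance is in (3) and (4), which come from the next theorem.

\begin{theorem}\label{class}
Fix $(s,\eta)$.
\begin{enumerate}
\item[(a)] Let $(q,\Gamma)$ be a killed flow. Put $D=\{u=0\}$ and $V=u^{-1}\Gamma$ on $D^c$. Then the flow solves $\Kol(D,V)$, and there is a clock $\Lambda$ with mean measure $V$ such that $(D,\Lambda)$ generates $q$. The law of $(\tau^*,Z_{\tau^*})$ on $\{\tau^*<\infty\}$ is $\Gamma$.
\item[(b)] If two rules generate the same killed flow, their survival processes are modifications of each other.
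\item[(c)] For any $D$ and $V$, the problem $\Kol(D,V)$ has at most one solution.
\item[(d)] Let $(D,\Lambda)$ be a rule with $D$ closed, $\Lambda(s,t]<\infty$ a.s.\ for all $t$, and $\tau^*>s$ a.s. Then it generates the solution of $\Kol(D,V)$, where $V$ is the mean measure of $\Lambda$ restricted to $D^c$.
\end{enumerate}
\end{theorem}

Every stopping time $\tau>s$, in any filtration for which $Z$ is strong Markov, gives a killed flow (Lemma~\ref{flow}). Theorem~\ref{class} therefore classifies all such times, up to the law of $(\tau,Z_\tau)$.

Write $\widehat\Gamma_k(dt,dz,dy)=\Gamma_k(dt,dz)R_k(t,z;dy)$. For exactly observed prices, $R_k$ is the unit mass at the price coordinate of $z$.

\begin{corollary}\label{mimic}
Given any scheme, define a new scheme recursively on an extension of the probability space. Let $\tau^*_{k+1}$ be the time of the rule $(D_k,\Lambda_k)$, and draw $Y^*_{k+1}$ from $R_k(\tau^*_{k+1},Z_{\tau^*_{k+1}};\cdot)$. Here the rule and $R_k$ are evaluated at the first $k$ new observations. Then, for every $t$, the joint law of $Z_t$ and the observations up to time $t$ is the same for the two schemes. In particular, they have the same filter and the same law of the data.
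\end{corollary}

\subsection{Remarks}

\noindent1. Theorem~\ref{filter} contains Theorem~3.1 of \cite{CLR}. Under A.1 and A.2, the computation in Section~4 of that paper gives, in its notation,
\[
\widehat\Gamma_k(dt,f,dy)=\pi_{\tau_k}(\psi_k(f;t,y))\,\Phi_k(dt)\,dy .
\]
So \eqref{bayes} is the quotient in their equation (3.4), and \eqref{between} is their (3.5), except that their denominator is $q^k_{t-}(1)$. Under A.0, the function $q^k_t(1)$ can jump only to zero, so the two denominators agree before $\tau_{k+1}$.

Their (3.4) has a second term, proportional to $\Gamma_k(\{t\},f)-\pi_{t-}(f)\Gamma_k(\{t\},1)$ at $t=\tau_{k+1}$. Under A.0 this term always vanishes. Indeed, if $\Gamma_k(\{t\},1)>0$, then $q^k_t=0$, and \eqref{weak} below gives $\Gamma_k(\{t\},f)=q^k_{t-}(f)$. The separation principle of \cite[Corollary~1]{CLR} thus needs no extra condition.

\medskip\noindent2. Without A.0 the choice of denominator matters. Let $\theta$ be constant in time and equal to $0$ or $1$ with equal probabilities, and let $\tau_1=1+\theta$. On $\{\tau_1=2\}$, the posterior probability of $\theta=1$ jumps from $1/2$ to $1$ at time $1$, in agreement with \eqref{between}. The denominator $q^0_{t-}(1)$ would give $3/4$.

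\medskip\noindent3. Given $(D_k,V_k,R_k)$, parts (1)--(3) form a closed recursion with exactly one solution. One solves $\Kol(D_k,V_k)$ from $\pi_{\tau_k}$, normalizes $q^k$ until the next observation, and then applies \eqref{bayes}. If the scheme is specified by rules, they can be used directly in \eqref{KS} and, under the conditions of Theorem~\ref{class}(d), in the Kolmogorov problem. For a scheme with memory, the coefficients have to be derived from the law of the scheme, as in any mimicking theorem, and this need not be easy. They may depend on the prior, and Example~\ref{prior} shows that this cannot be avoided.

\medskip\noindent4. Uniqueness is proved among nonnegative mild solutions. It extends to nonnegative weak solutions whenever the forward equation without killing determines $\mu$. More precisely, take a class of test functions for which $f$ and $\cA f$ are bounded and $P_{r,t}f=f+\int_r^tP_{r,w}\cA f\,dw$. If $(q,\Gamma)$ satisfies $dq_t(f)=q_t(\cA f)\,dt-\Gamma(dt,f)$ and $q_s=\eta$, then by Fubini's theorem the left side of \eqref{mild} is a nonnegative solution of the forward equation without killing. Hence it equals $\mu_t$.

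\begin{example}[\textit{Some familiar schemes}]
Cox arrivals with bounded rate $n(\theta_t)$ correspond to $D=\emptyset$ and $\Lambda(dt)=n(\theta_t)\,dt$. A fixed step $h$ corresponds to $D=[\tau_k+h,\infty)\times E$ and $\Lambda=0$. These two are covered by \cite{CLR}. The next three are not.

A quote that appears on a date $t_0$ with probability $p(Z_{t_0})\in(0,1)$ corresponds to an atom of $\Lambda$ at $t_0$ of size $p/(1-p)$. A quote issued when the log-price has moved by $\Delta$ corresponds to $D=\{|x-X_{\tau_k}|\ge\Delta\}$. A quote issued when a diffusive volatility first reaches a level $c$ from below corresponds to $D=\{\theta\ge c\}$.
\end{example}

\section{Proofs}\label{proofs}

We first reduce the filtering problem to killed flows. We then reverse time to attach a random measure $\kappa$ to each flow. The rule is built from $\kappa$, and the uniqueness statements follow from its properties.

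\subsection{Reduction to killed flows}

\begin{lemma}\label{flow}
Almost surely on $\{\tau_k<\infty\}$, for all $t\ge\tau_k$ and bounded Borel $f$,
\begin{equation}\label{survive}
q^k_t(f)=\EE[f(Z_t)\one_{\{\tau_{k+1}>t\}}\mid\cG(k)],
\end{equation}
where the right side is computed with a regular conditional law. In particular, $(q^k,\Gamma_k)$ is a killed flow from $(\tau_k,\pi_{\tau_k})$.

Likewise, if $Z$ starts from $(s,\eta)$ and $\tau>s$ is a stopping time of a filtration for which $Z$ is strong Markov, then the measures $q_t=\PP(Z_t\in\cdot\,,\tau>t)$ and the law of $(\tau,Z_\tau)$ on $\{\tau<\infty\}$ form a killed flow.
\end{lemma}

\begin{proof}
Let $f$ be bounded and continuous. The strong Markov property at $\tau_k$ and at $\tau_{k+1}$ gives, on $\{\tau_k\le t\}$,
\[
\EE[f(Z_t)\mid\cG(k)]=\pi_{\tau_k}P_{\tau_k,t}f,\qquad
\EE[f(Z_t)\one_{\{\tau_{k+1}\le t\}}\mid\cG(k)]=\int_{(\tau_k,t]\times E}P_{r,t}f(z)\,\Gamma_k(dr,dz).
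\]
Subtract the second identity from the first. All terms are right-continuous in $t$. Using rational $t$ and a countable measure-determining family of functions $f$, we obtain \eqref{survive} outside a single null set. The last assertion is proved in the same way, without the conditioning.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{filter}(1) and (2)]
The measure $\widehat\Gamma_k$ is the law of $(\tau_{k+1},Z_{\tau_{k+1}},Y_{k+1})$ given $\cG(k)$, and $\cG(k+1)=\cG(k)\vee\sigma(\tau_{k+1},Y_{k+1})$. Disintegration gives \eqref{bayes}.

The event $\{\tau_k\le t<\tau_{k+1}\}$ belongs to $\cG_t$, and $\cG_t$ and $\cG(k)$ have the same trace on it. Hence \eqref{survive} gives $\pi_t=q^k_t/q^k_t(1)$ on this event. The denominator is the conditional survival function of $\tau_{k+1}$, so it is a.s.\ positive for all $t<\tau_{k+1}$.

Let $f$ be in the domain of $\cA$. Optional stopping between $\tau_k\wedge t$ and $\tau_{k+1}\wedge t$ gives, on $\{\tau_k\le t\}$,
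\begin{equation}\label{weak}
q^k_t(f)=\pi_{\tau_k}(f)+\int_{\tau_k}^tq^k_r(\cA f)\,dr-\Gamma_k((\tau_k,t],f).
\end{equation}
By right-continuity this holds for all $t\ge\tau_k$ simultaneously. The product rule for functions of finite variation gives
\[
dq^k_t(f)=q^k_t(1)\,d\pi_t(f)+\pi_{t-}(f)\,dq^k_t(1).
\]
Since $dq^k_t(1)=-\Gamma_k(dt,1)$, this is \eqref{between}.
\end{proof}

\subsection{Reversal of time}

Until Section~\ref{end} we fix $(s,\eta)$, shift time so that $s=0$, and write $\EE$ for $\EE_{0,\eta}$. Let $\cH_t=\cZ_{t,\infty}$, and for $a\ge0$ put $\cK_a=\bigcap_{0<r<1/a}\cH_r$. The filtration $(\cK_a)$ satisfies the usual conditions. Since $Z$ is right-continuous, $\cK_{a-}=\cH_{1/a}$ for $a>0$.

A process or a random measure on $(0,\infty)$ is called \emph{backward predictable} if it becomes $(\cK_a)$-predictable under the substitution $a=1/t$. We write $\Xi^p$ for the corresponding projection of a process $\Xi$. We use the Doob--Meyer decomposition, the optional section theorem, and the following standard facts, translated to reversed time; see \cite[Chapters IV, VI and VII]{DM}.
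\begin{itemize}
\item[(B1)] Right-continuous $(\cH_t)$-adapted processes are backward predictable. The backward predictable $\sigma$-field is generated by the processes $\zeta\one_{(0,t]}$, where $t>0$ and $\zeta$ is bounded and $\cH_t$-measurable.
\item[(B2)] If $\Xi$ is bounded and right-continuous, then $\Xi^p$ is the right-continuous version of $\EE[\Xi_t\mid\cH_t]$.
\item[(B3)] If $\Xi\ge0$ is measurable and $\Lambda$ is a backward predictable random measure, then $\EE\int\Xi\,d\Lambda=\EE\int\Xi^p\,d\Lambda$.
\end{itemize}
Every clock is backward predictable. This follows from (B1), because \eqref{additive} gives $\kappa[t,\infty)=\kappa(t,\infty)+j(t,Z_t)$.

\begin{lemma}\label{reverse}
For every killed flow $(q,\Gamma)$ there is a backward predictable random measure $\kappa$, of expected mass at most one, with the following properties.
\begin{enumerate}
\item[(i)] The process $U_t=u(t,Z_t)$ is a.s.\ c\`adl\`ag, and $U_t=u_t(Z_t)$ a.s.\ for each $t$. The backward predictable projection of $t\mapsto\kappa(0,t]$ is $1-U$.
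\item[(ii)] $\EE\int g(t,Z_t)\kappa(dt)=\Gamma(g)$ for Borel $g\ge0$. In particular, $\Gamma$ does not charge polar sets. Moreover, $q$ determines $\Gamma$.
\item[(iii)] $\kappa$ satisfies \eqref{additive}.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Construction of $\kappa$.} For $r<t$, equation \eqref{mild} and the Chapman--Kolmogorov identity give
\[
q_rP_{r,t}-q_t=\int_{(r,t]\times E}\Gamma(dw,dz)P_{w,t}(z,\cdot)\ge0 .
\]
Let $h_{r,t}$ be the density of this measure with respect to $\mu_t$. By the Markov property,
\begin{equation}\label{sub}
\EE[u_r(Z_r)\mid\cH_t]=u_t(Z_t)+h_{r,t}(Z_t).
\end{equation}
Thus $N_a=1-u_{1/a}(Z_{1/a})$ is a bounded supermartingale for $(\cK_{a-})$. Its mean $\Gamma((0,1/a]\times E)$ is left-continuous in $a$ and tends to $0$ as $a\to\infty$.

Let $\widetilde N$ be the process of right limits of $N$ along the rationals. It is a bounded c\`adl\`ag $(\cK_a)$-potential. For each $a>0$ we have $\widetilde N_{a-}\ge N_a$ a.s., and the two means are equal, so $\widetilde N_{a-}=N_a$ a.s. The Doob--Meyer theorem gives a predictable integrable increasing process $A$, with $A_0=0$, such that $\widetilde N_a=\EE[A_\infty-A_a\mid\cK_a]$. Then $\widetilde N_{a-}$ is the predictable projection of $A_\infty-A_{a-}$.

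Let $\kappa$ be the image of $dA$ under $a\mapsto1/a$, and for the moment define $U_t=1-\widetilde N_{(1/t)-}$ and $U_0=1$. Then $U$ is a c\`adl\`ag version of $u_t(Z_t)$, and $1-U$ is the projection of $\kappa(0,\cdot]$. With \eqref{sub} this yields
\begin{equation}\label{incr}
\EE[\kappa(r,t]\mid\cH_t]=\EE[U_r-U_t\mid\cH_t]=h_{r,t}(Z_t).
\end{equation}

\emph{Proof of (i).} It remains to identify $U_t$ with $u(t,Z_t)$. The process $U$ is right-continuous and adapted to the augmented forward filtration $(\cZ_{0,t+})$. Let $\sigma$ be a stopping time of that filtration, and let $\sigma^{(n)}$ be its dyadic approximation from \eqref{precise}. On $\{0<\sigma<\infty\}$, the strong Markov property gives
\[
\EE[U_{\sigma^{(n)}}\mid\cZ_{0,\sigma+}]=P_{\sigma,\sigma^{(n)}}u_{\sigma^{(n)}}(Z_\sigma).
\]
By dominated convergence the left side tends a.s.\ to $U_\sigma$. Hence $U_\sigma=u(\sigma,Z_\sigma)$ a.s. By the optional section theorem the two processes are indistinguishable.

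\emph{Proof of (ii).} Let $g$ be bounded, continuous and zero for large $t$. Apply \eqref{incr} on each dyadic interval $(t_i,t_{i+1}]$ of length $2^{-n}$ and sum:
\begin{align*}
\EE\int g(t^{(n)},Z_{t^{(n)}})\,\kappa(dt)
&=\sum_i(q_{t_i}P_{t_i,t_{i+1}}-q_{t_{i+1}})\bigl(g(t_{i+1},\cdot)\bigr)\\
&=\int\EE_{t,z}\bigl[g(t^{(n)},Z_{t^{(n)}})\bigr]\,\Gamma(dt,dz).
\end{align*}
By right-continuity of the paths, the outer terms tend to $\EE\int g(t,Z_t)\kappa(dt)$ and to $\Gamma(g)$. These two finite measures therefore coincide. The middle term depends only on $q$.

\emph{Proof of (iii).} Let $\zeta$ be a bounded random variable, and let $\zeta_w$ be the right-continuous version of $\EE[\zeta\mid\cH_w]$. Take partitions $(t_i)$ of $[r,t]$ with mesh tending to zero. By (B2), (B3) and \eqref{incr},
\begin{equation}\label{weaklimit}
\EE[\zeta\kappa(r,t]]=\EE\int_{(r,t]}\zeta_w\,\kappa(dw)
=\lim\sum_i\EE[\zeta_{t_{i+1}}\kappa(t_i,t_{i+1}]]
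=\lim\EE\Bigl[\zeta\sum_ih_{t_i,t_{i+1}}(Z_{t_{i+1}})\Bigr].
\end{equation}
The last expression vanishes whenever $\EE[\zeta\mid\cZ_{r,t}]=0$. Hence $\kappa(r,t]$ is $\cZ_{r,t}$-measurable.

The process $\kappa\{t\}$ is backward predictable. By (B1) and the monotone class theorem, it is indistinguishable from $F(t,(Z_w)_{w\ge t})$ for some Borel $F\ge0$. It is also forward optional, being the jump of the adapted process $\kappa(0,\cdot]$. Put $j(t,z)=\EE_{t,z}[F(t,(Z_w)_{w\ge t})]$. At a forward stopping time $\sigma$, the strong Markov property gives
\[
\kappa\{\sigma\}=\EE[\kappa\{\sigma\}\mid\cZ_{0,\sigma+}]=j(\sigma,Z_\sigma)\quad\text{on }\{0<\sigma<\infty\}.
\]
The optional section theorem completes the proof.
\end{proof}

\subsection{Construction of the rule}

\begin{proof}[Proof of Theorem~\ref{class}(a)]
The conditions \eqref{kol} hold by the definition of $D$ and $V$. The measure $V$ is $\sigma$-finite, and by Lemma~\ref{reverse}(ii) it does not charge polar sets. Put
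\[
\Lambda(dt)=\one_{\{U_t>0\}}\frac{\kappa(dt)}{U_t}.
\]
By Lemma~\ref{reverse}, this is a clock with mean measure $V$. Let $M$ be the survival process of $(D,\Lambda)$.

\emph{Step 1: a regularized rule.} For $\varepsilon>0$, let $M^\varepsilon_{r,t}$ be given by \eqref{M} with empty barrier and with the finite clock $\Lambda^\varepsilon(dr)=\kappa(dr)/(U_r+\varepsilon)$. Fix $t$. As a function of $r\in(0,t]$,
\[
d_rM^\varepsilon_{r,t}=M^\varepsilon_{r-,t}\,\Lambda^\varepsilon(dr).
\]
Put $J_r=1+\varepsilon-\kappa(0,r]$. Pathwise integration by parts for $J_rM^\varepsilon_{r,t}$ gives
\begin{equation}\label{parts}
J_t-(1+\varepsilon)M^\varepsilon_{0,t}
=\int_{(0,t]}\frac{M^\varepsilon_{r-,t}}{U_r+\varepsilon}\,\bigl(J_r-(U_r+\varepsilon)\bigr)\,\kappa(dr).
\end{equation}

Multiply \eqref{parts} by a bounded $\cH_t$-measurable variable $\zeta$. The process
\[
r\mapsto\zeta\one_{\{r\le t\}}M^\varepsilon_{r-,t}/(U_r+\varepsilon)
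\]
is bounded. It is backward predictable, because $M^\varepsilon_{r-,t}$ is formed from the restriction to $[r,t]$ of the backward predictable measure $\Lambda^\varepsilon$. Also $J^p=U+\varepsilon$ by Lemma~\ref{reverse}(i), and $\EE\int\kappa(0,r]\,\kappa(dr)\le1$ by (B3). So the right side is integrable, and (B3) shows that it has mean zero. Therefore
\[
(1+\varepsilon)\,\EE[M^\varepsilon_{0,t}\mid\cH_t]=U_t+\varepsilon .
\]
As $\varepsilon\downarrow0$, the variables $M^\varepsilon_{0,t}$ decrease to a limit $M^0_t$, which is nonincreasing in $t$ and satisfies
\begin{equation}\label{M0}
\EE[M^0_t\mid\cH_t]=U_t .
\end{equation}

\emph{Step 2: the barrier.} On paths that avoid $D$ during $(0,t]$, monotone convergence gives $M^0_t=M_t$. On the other paths $M_t=0$. We claim that $M^0_t=0$ a.s.\ on the larger event $\{\inf_{(0,t]}U=0\}$.

Fix $\gamma>0$ and a finite subset $I$ of $(0,t]$. For $r\in I$, let $C_r$ be the event that $r$ is the last point of $I$ at which $U\le\gamma$. These events are disjoint, and $C_r\in\cH_r$. By \eqref{M0},
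\[
\EE\bigl[M^0_t;\ \min_IU\le\gamma\bigr]\le\sum_{r\in I}\EE[M^0_r;\,C_r]=\sum_{r\in I}\EE[U_r;\,C_r]\le\gamma .
\]
Let $I$ increase to a countable dense set containing $t$. Since $U$ is right-continuous, we get $\EE[M^0_t;\,\inf_{(0,t]}U<\gamma]\le\gamma$. Letting $\gamma\downarrow0$ proves the claim.

Thus $M_t=M^0_t$ a.s., and \eqref{M0} gives $\EE[f(Z_t)M_t]=\EE[f(Z_t)U_t]=q_t(f)$.

\emph{Step 3: the stopped law.} The function $\EE M_t=q_t(1)$ is right-continuous, so $M_{t+}=M_t$ a.s.\ for every $t\ge0$. Hence $\tau^*>0$ a.s., and $M_t$ is the conditional probability of $\{\tau^*>t\}$ given $Z$. Now $\tau^*$ is a stopping time of the forward filtration enlarged by $\xi$, for which $Z$ is still strong Markov. By Lemma~\ref{flow}, $q$ and the law of $(\tau^*,Z_{\tau^*})$ form a killed flow. By Lemma~\ref{reverse}(ii), that law is $\Gamma$.
\end{proof}

\subsection{Uniqueness}

\begin{proof}[Proof of Theorem~\ref{class}(b)]
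Let a rule $(D',\Lambda')$ generate the killed flow $q$. We compare it with the rule $(D,\Lambda)$ just constructed.

Let $M'$ be the process of right limits of its survival process. As in Step~3, this is a modification of the survival process. The Markov property and \eqref{FK} give $\EE[M'_t\mid\cH_t]=U_t$, so $(M')^p=U$ by (B2). The process $\one_{D'}(t,Z_t)$ is backward predictable, and $\one_{D'}(t,Z_t)M'_t$ vanishes identically. Taking projections, we get
\begin{equation}\label{vanish}
u=0\ \text{ on $D'$ outside a polar set.}
\end{equation}

Next, for backward predictable $g\ge0$,
\[
\EE\int g_t\,(-dM'_t)=\EE\int g_t\,\kappa(dt).
\]
Indeed, for $g=\zeta\one_{(0,t]}$ as in (B1), both sides equal $\EE[\zeta(1-U_t)]$, and the monotone class theorem gives the general case.

By \eqref{M}, $-dM'_t=M'_t\,\Lambda'(dt)$ as long as $M'$ is positive. Hence $-dM'_t\ge M'_t\,\Lambda'(dt)$ on all of $(0,\infty)$. By (B3),
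\[
\EE\int g\,U\,d\Lambda'=\EE\int g\,M'\,d\Lambda'\le\EE\int g\,d\kappa .
\]
Both $U\Lambda'$ and $\kappa$ are backward predictable, so $U\Lambda'\le\kappa$ a.s.

On $\{M_t>0\}$ the process $U$ is positive throughout $(0,t]$. On this event, therefore, the path avoids $D'$ during $(0,t]$ by \eqref{vanish}, and $\Lambda'\le\Lambda$ on $(0,t]$. It follows that $M'_t\ge M_t$ a.s. Both variables have mean $q_t(1)$, so they are a.s.\ equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}(c)]
Let $(q,\Gamma)$ and $(q',\Gamma')$ solve $\Kol(D,V)$. Let $(u,U,\kappa)$ and $(u',U',\kappa')$ be the objects given by Lemma~\ref{reverse}, and put $W=U-U'$, so that $W_0=0$. For a partition $(t_i)$ of $[0,t]$, the inequality $y^2-x^2\le2y(y-x)$ and \eqref{incr} give
\[
\EE W_t^2\le2\sum_i\EE[W_{t_{i+1}}(W_{t_{i+1}}-W_{t_i})]
=-2\sum_i\EE\bigl[W_{t_{i+1}}(\kappa-\kappa')(t_i,t_{i+1}]\bigr].
\]
Let the mesh tend to zero. Since $W$ is bounded and right-continuous, Lemma~\ref{reverse}(ii) yields
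\[
\EE W_t^2\le-2\int_{(0,t]\times E}(u-u')\,d(\Gamma-\Gamma').
\]
On $D$ we have $u=u'=0$ outside a polar set, which neither $\Gamma$ nor $\Gamma'$ charges. On $D^c$ we have $\Gamma-\Gamma'=(u-u')V$. Therefore
\[
\EE W_t^2\le-2\int_{((0,t]\times E)\setminus D}(u-u')^2\,dV\le0 .
\]
Thus $q=q'$, and then $\Gamma=\Gamma'$ by Lemma~\ref{reverse}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}(d)]
Let $T=\inf\{t>0:(t,Z_t)\in D\}$. Then $T\ge\tau^*>0$ a.s. Since $D$ is closed, $(T,Z_T)\in D$ when $T<\infty$. Consequently $M$ is right-continuous and
\[
-dM_t=M_t\,\Lambda(dt)+M_{T-}\,\delta_T(dt).
\]
By Lemma~\ref{flow}, the rule generates a killed flow with $\Gamma(g)=\EE\int g(t,Z_t)(-dM_t)$. As in the proof of (b), $M^p=U$, and $u=0$ on $D$ outside a polar set. If $g\ge0$ vanishes on $D$, then (B3) gives
\[
\Gamma(g)=\EE\int g(t,Z_t)M_t\,\Lambda(dt)=\EE\int g(t,Z_t)U_t\,\Lambda(dt)=V(gu).
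\]
So the flow solves $\Kol(D,V)$. It is the only solution by (c).
\end{proof}

\subsection{Proof of Theorem~\ref{filter}(3), (4) and of Corollary~\ref{mimic}}\label{end}

Let $O_k=(\tau_i,Y_i)_{1\le i\le k}$. By Lemma~\ref{flow}, for almost every value $o$ of $O_k$ with $\tau_k<\infty$, the pair $(q^k,\Gamma_k)$ is a killed flow from $(s,\eta)=(\tau_k,\pi_{\tau_k})$. On the exceptional set we take $\Gamma_k=0$. Parts (a), (b) and (c) of Theorem~\ref{class}, applied for each $o$, give (3) and (4).

The construction can be made measurable in $o$. We use Doob's theorem \cite[V.58]{DM}: if two families of finite measures on a countably generated $\sigma$-field depend measurably on a parameter, and the first is absolutely continuous with respect to the second, then the densities have a jointly measurable version. This gives jointly Borel versions of $u_t$, for dyadic $t-s$, and of the densities $h_{r,t}$ on the same grid. Hence $u$, $D_k$ and $V_k$ are measurable in $o$.

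By \eqref{weaklimit}, $\EE_{s,\eta}[\zeta\kappa(s,t]]$ is Borel in $o$ for each bounded Borel path functional $\zeta$. Doob's theorem then gives a version of $\kappa(s,t]$ that is jointly Borel in $o$ and the path up to time $t$. Through $M^0$, the same follows for the survival process at dyadic values of $t-s$. These values suffice to define the time of the rule.

For the corollary, enlarge the space by independent uniform variables, independent of $Z$. Use one for each time $\tau^*_{k+1}$ and one for each mark. The new times are stopping times of the filtration generated by $Z$ and these variables, and $Z$ is strong Markov for this filtration.

Suppose that $(O^*_k,Z_{\tau^*_k})$ has the same law as $(O_k,Z_{\tau_k})$, which is true for $k=0$. Given $O^*_k=o$, the path after $\tau_k^*$ then has law $\PP_{\tau_k,\pi_{\tau_k}}$ evaluated at $o$. By Theorem~\ref{class}(a), the triple $(\tau^*_{k+1},Z_{\tau^*_{k+1}},Y^*_{k+1})$ has conditional law $\Gamma_kR_k=\widehat\Gamma_k$. This proves the induction step.

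The two sequences of observations thus have the same law, and in particular $\tau^*_k\to\infty$ a.s. In both schemes, given the first $k$ observations, the distribution of $Z_t$ on the event that $t$ precedes the next observation is $q^k_t$. Summing over $k$ completes the proof.\qed

\section{Examples}\label{examples}

\begin{example}[\textit{Markov chain volatility in tick time}]
Let $\theta$ be a Markov chain on $\{a_1,\dots,a_d\}$ with intensity matrix $Q$, independent of $B$. Let $m=0$ and $v>0$. The price is recorded when the log-price has moved by $\Delta$ since the last record, or when a Cox clock with rate $n(\theta_t)$ rings, whichever comes first. This scheme violates A.1.

Measure time and log-price from the last observation, and let $p$ be the row vector of posterior probabilities at that moment. Put $\Sigma=\operatorname{diag}(v^2(a_i))$ and $C=\operatorname{diag}(n(a_i))$. For the row vector $q(t,x)$ of densities, the Kolmogorov problem reads
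\[
\partial_tq=q(Q-C)+\tfrac12(\partial_x^2+\partial_x)q\,\Sigma\quad(|x|<\Delta),\qquad q(t,\pm\Delta)=0,\qquad q(0,\cdot)=p\,\delta_0 .
\]
With $\omega_j=(2j+1)\pi/(2\Delta)$ and $H_j=Q-C-\frac12(\omega_j^2+\frac14)\Sigma$, its solution is
\[
q(t,x)=\frac{e^{-x/2}}{\Delta}\sum_{j\ge0}\cos(\omega_jx)\,p\,e^{tH_j}.
\]
To check this against \eqref{FK}, note that given $\theta$, the process $X$ is a Brownian motion with drift $-\frac12$ run at speed $v^2(\theta_t)$. Expand its killed density in cosines, and average over $\theta$ by the Feynman--Kac formula for the chain.

The measure $\Gamma$ consists of $qC\,dx\,dt$ in the interior and the outward flux $\mp\frac12\partial_xq(t,\pm\Delta)\Sigma\,dt$ at the two ends. By Theorem~\ref{filter}, the posterior probability of $a_i$ after an elapsed time $t$ is proportional to
\[
\begin{cases}
\displaystyle\sum_j\frac{(-1)^j\omega_j}{\omega_j^2+1/4}\,[p\,e^{tH_j}]_i&\text{if nothing has been recorded,}\\[3ex]
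\displaystyle n(a_i)\sum_j\cos(\omega_jy)\,[p\,e^{tH_j}]_i&\text{if a move $y$ with $|y|<\Delta$ is recorded at $t$,}\\[3ex]
\displaystyle v^2(a_i)\sum_j(-1)^j\omega_j\,[p\,e^{tH_j}]_i&\text{if a move $\pm\Delta$ is recorded at $t$.}
\end{cases}
\]
\end{example}

\begin{example}[\textit{A singular clock}]\label{local}
Let the state be a standard Brownian motion $X$ with $X_0=0$. Let $L$ be its local time at zero, normalized so that $|X|-L$ is a martingale. Let $\tau_1$ be the first time at which $L$ exceeds $\ell>0$. This scheme has memory, since $L$ is not part of the state.

The joint density of $(X_t,L_t)$ is $(|x|+l)(2\pi t^3)^{-1/2}e^{-(|x|+l)^2/2t}$. It gives
\[
u(t,x)=1-e^{-(2|x|\ell+\ell^2)/2t},\qquad
\Gamma(dt,dx)=\frac{\ell}{\sqrt{2\pi t^3}}\,e^{-\ell^2/2t}\,dt\,\delta_0(dx).
\]
The mean measure of $dL_t$ is $(2\pi t)^{-1/2}dt\,\delta_0(dx)$. So $V=\Gamma/u$ is the mean measure of the clock
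\[
\Lambda(dt)=\frac{\ell}{t\,(e^{\ell^2/2t}-1)}\,dL_t .
\]
By Theorem~\ref{class}(c) and (d), the rule $(\emptyset,\Lambda)$ generates the flow of $\tau_1$.

No rule made of a barrier and an intensity generates this flow. Since $u>0$, the barrier would be polar by \eqref{vanish}. An intensity cannot produce a measure $\Gamma$ carried by the line $x=0$.
\end{example}

\begin{example}[\textit{Dependence on the prior}]\label{prior}
Let $\theta$ be a chain on $\{a_1,a_2\}$ with positive jump rates, independent of $B$, and let $m$ and $v$ be constant. Let $\tau_1=1$ if $\theta_0=a_1$, and $\tau_1=2$ otherwise.

Suppose that a single rule generates the flow of $\tau_1$ under both priors $\delta_{a_1}$ and $\delta_{a_2}$. Then $M_{0,1/2}=1$ a.s.\ under both. Hence $M_{1/2,1}=0$ a.s.\ under the first prior and $M_{1/2,1}=1$ a.s.\ under the second. But $M_{1/2,1}$ is a functional of $(Z_t)_{1/2\le t\le1}$, whose laws under the two priors are equivalent. This is a contradiction. So for general schemes the rule in Theorem~\ref{filter} cannot be chosen independently of the prior.
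\end{example}

\end{document}
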